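\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\allowdisplaybreaks

\title{Skyrmions and the Energy Spectrum of the\\
Two-Dimensional Toda--Heisenberg Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Toda--Heisenberg lattice without reducing it to the
Ablowitz--Ladik hierarchy. A quaternionic Gram formula extends its $4N$-parameter
solitons to a $6N$-parameter family, which includes walls between non-collinear
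domains. On the ferromagnetic background we find the complete energy spectrum of
the localized solutions: the energy equals $4\pi\sqrt{J_1J_2}\,n$, where $n$ is a
sum of two triangular numbers. Each of these values is attained by explicit
rational skyrmions of topological charge $\pm n$.
\end{abstract}

\section{Introduction}

The subject of this paper is the two-dimensional Toda--Heisenberg lattice (2DTHL)
introduced by Vekslerchik~\cite{V13}. Each site $r=m_1\delta_1+m_2\delta_2$,
$m_j\in\mathbb Z$, carries a real variable $u_r$ and a unit vector
$\phi_r\in\mathbb R^3$. We take the energy in the form
\begin{equation}\label{energy}
\mathcal E=\sum_r\sum_{j=1,2}J_j\left[1+u_r-u_{r+\delta_j}
-e^{u_r-u_{r+\delta_j}}(\phi_r,\phi_{r+\delta_j})\right].
\end{equation}
It differs from the functional of~\cite{V13} by the overall sign, a constant and
telescoping terms, so the field equations are the same:
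\begin{align}
\sum_jJ_j\left[e^{u_r-u_{r+\delta_j}}(\phi_r,\phi_{r+\delta_j})
-e^{u_{r-\delta_j}-u_r}(\phi_{r-\delta_j},\phi_r)\right]&=0,\label{eq-u}\\
\sum_jJ_j\left[e^{u_r-u_{r+\delta_j}}\,\phi_r\times\phi_{r+\delta_j}
-e^{u_{r-\delta_j}-u_r}\,\phi_{r-\delta_j}\times\phi_r\right]&=0.\label{eq-phi}
\end{align}
Adding a linear function to $u$ rescales the constants $J_j\ne0$, and the
substitution $\phi_r\to(-1)^{m_j}\phi_r$ changes the sign of $J_j$. We assume
that the background has been absorbed into $J_1,J_2$ in this way.

In~\cite{V13}, $N$-soliton solutions were obtained from a reduction to the
Ablowitz--Ladik hierarchy. The existence of a zero-curvature representation, of
domain walls and of topological structures was left open. We treat the full
equations, enlarge the soliton family (Proposition~\ref{prop-sol}), and then turn
to the localized solutions.

We call a solution \emph{localized} if
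\[
\sum_r\sum_j\left[(u_{r+\delta_j}-u_r)^2+|\phi_{r+\delta_j}-\phi_r|^2\right]<\infty .
\]
Then \eqref{energy} converges absolutely. No symmetry, smallness or rate of decay
is assumed. To define the topological charge, cut each cell into two triangles
and interpolate $\phi$ linearly. If the interpolant has no zeros and has a limit
at infinity, its normalization is a map $S^2\to S^2$, and the charge $Q$ is the
degree of this map~\cite{BL81}. Our main result is the following.

\begin{theorem}\label{main}
Let $J_1,J_2>0$.
\begin{enumerate}
\item[\rm(i)] For every localized solution of \eqref{eq-u}, \eqref{eq-phi} there
are integers $k_\pm\ge0$ such that
\begin{equation}\label{spectrum}
\mathcal E=4\pi\sqrt{J_1J_2}\;n,\qquad
n=\frac{k_+(k_++1)}2+\frac{k_-(k_-+1)}2 .
\end{equation}
\item[\rm(ii)] For all integers $k_\pm\ge0$ there are localized solutions with
the energy \eqref{spectrum} and with either of the charges $Q=\pm n$. They are
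regular at every site, and $e^u\phi$ is an explicit rational function of
$m_1,m_2$.
\end{enumerate}
\end{theorem}

The continuous Heisenberg model has Belavin--Polyakov solitons~\cite{BP75} of
energy $4\pi\sqrt{J_1J_2}\,|Q|$ for every $Q$. Since \eqref{spectrum} reads
$4n+1=(k_++k_-+1)^2+(k_+-k_-)^2$, the lattice has a localized solution with the
same charge and energy \emph{if and only if $4|Q|+1$ is a sum of two squares}.
The values $|Q|=5,8,14,17,19,\dots$ are missing.

To shorten the formulae we put $a=J_1$, $b=J_2$ and omit $r$. Numerical
subscripts on a field denote shifts: $f_1=f_{r+\delta_1}$,
$f_{\bar1}=f_{r-\delta_1}$, $f_{12}=f_{r+\delta_1+\delta_2}$, and so on. We also
write $\nabla_jf=f_j-f$ and $\bn_jf=f-f_{\bar\jmath}$.

\section{Quaternionic form of the 2DTHL}

In this section and the next one, $a$ and $b$ are arbitrary non-zero real
numbers.

\subsection{Field equations}

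We identify $\mathbb R^3$ with the imaginary quaternions, spanned by
$\qi,\qj,\qk$, and set
\[
X=e^u\phi,\qquad A=XX_1^{-1},\qquad B=XX_2^{-1}.
\]
Because $XX_j^{-1}=e^{u-u_j}[(\phi,\phi_j)-\phi\times\phi_j]$, equations
\eqref{eq-u} and \eqref{eq-phi} are the scalar and vector parts of
\begin{equation}\label{chiral}
a\bn_1A+b\bn_2B=0 .
\end{equation}
For general invertible matrices $X$ this is the discrete chiral model of Dimakis
and M\"uller-Hoissen~\cite{DMH96}. The definitions also give the identity
\begin{equation}\label{flat}
AB_1=BA_2 .
\end{equation}

\subsection{Zero-curvature representation}

We need the Lax pair of~\cite{DMH96} in a gauge that involves only $A$ and $B$:
\begin{equation}\label{lax}
\begin{aligned}
\psi_1&=\psi+bB_1\varpi,&\qquad aA_{12}\varpi_1&=\psi_1-\lambda\varpi,\\
\psi_2&=\psi-aA_2\varpi,& bB_{12}\varpi_2&=\lambda\varpi-\psi_2 .
\end{aligned}
\end{equation}
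Here quaternions act on $\psi,\varpi\in\mathbb C^2$ as $2\times2$ matrices, and
$\lambda\in\mathbb C$. For $\lambda\ne0$ both steps are invertible.

The two routes around a cell give the same value $\psi_{12}=\lambda\varpi$. For
the second component they give $bB_{112}\varpi_{12}=\lambda(\varpi_1-\varpi)$ and
$aA_{122}\varpi_{12}=\lambda(\varpi-\varpi_2)$. Multiply these on the left by
$aA_{12}$ and $bB_{12}$, respectively. The left-hand sides then coincide by
\eqref{flat}, and the right-hand sides differ by
$\lambda(bB_1+aA_2-aA_{12}-bB_{12})\varpi$. Comparing with \eqref{chiral} we
obtain

\begin{prop}\label{prop-lax}
For any $\lambda\ne0$, system \eqref{lax} is compatible if and only if $u$ and
$\phi$ solve \eqref{eq-u} and \eqref{eq-phi}.
\end{prop}

\section{Solitons of the 2DTHL}\label{sec-sol}

All our explicit solutions come from one formula of binary Darboux type. A bar
denotes conjugation and an asterisk the conjugate transpose. For a quaternionic
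$N\times N$ matrix, $\Det$ is the determinant of its complex $2N\times2N$ form.

\begin{prop}\label{prop-gram}
Let $\Lambda$ be a constant invertible quaternionic $N\times N$ matrix. Suppose
that the quaternionic rows $\theta$ and the matrices $\Omega=-\Omega^*$ satisfy
\begin{alignat}{2}
(\theta_1-\theta)\Lambda&=b\,\theta_{12},&\qquad
(\theta_2-\theta)\Lambda&=-a\,\theta_{12},\label{theta}\\
-a\Omega_1&=\Lambda^*(\Omega-\theta_{\bar2}^*\,\qi\,\theta),&
b\Omega_2&=\Lambda^*(\Omega-\theta_{\bar1}^*\,\qi\,\theta),\label{Omega}
\end{alignat}
and that $\Omega$ is invertible at every site. Then
\begin{equation}\label{Y}
Y=\qi+\theta\,\Omega^{-1}\theta^*
\end{equation}
is a non-zero imaginary quaternion,
$|Y|^2=\mathrm{const}\cdot\Det\Omega_{12}/\Det\Omega$, and
\begin{equation}\label{uphi}
u=-\ln|Y|,\qquad \phi=Y/|Y|
\end{equation}
solve \eqref{eq-u} and \eqref{eq-phi}.
\end{prop}

The proof is given in Appendix~\ref{app-gram}.

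\subsection{$N$-soliton solutions}

For a quaternion $s\ne0,\,1/a,\,-1/b$ define
\begin{gather*}
\lambda(s)=s^{-1}(1+bs)(1-as),\qquad E(s)=(1+bs)^{m_1}(1-as)^{m_2},\\
\Xi(s)=\bigl(-\lambda(s)/a\bigr)^{m_1}\bigl(\lambda(s)/b\bigr)^{m_2}.
\end{gather*}
The function $E(s)$ solves \eqref{theta} with $\Lambda=\lambda(s)$. To solve
\eqref{Omega} we use the fact that $\Gamma+ab\,\bar s\,\Gamma s'=g$ implies
\begin{equation}\label{stein}
\begin{aligned}
\lambda(\bar s)\left[\Gamma-(1-a\bar s)^{-1}g\right]&=-a(1+b\bar s)\Gamma(1+bs'),\\
\lambda(\bar s)\left[\Gamma-(1+b\bar s)^{-1}g\right]&=b(1-a\bar s)\Gamma(1-as').
\end{aligned}
\end{equation}
Indeed, $(1-a\bar s)\Gamma-g=-a\bar s\,\Gamma(1+bs')$, and the second line is
similar.

Choose quaternions $s_1,\dots,s_N$ and a matrix $\Gamma=-\Gamma^*$ with
$\Gamma_{jk}+ab\,\bar s_j\Gamma_{jk}s_k=\qi$. For generic $s_j$ it exists, is
unique, and equals
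\[
\Gamma_{jk}=\left(1+ab(s_k+\bar s_k)\bar s_j+a^2b^2|s_k|^2\bar s_j^{\,2}\right)^{-1}
(\qi+ab\,\bar s_j\qi\bar s_k).
\]
Choose also imaginary quaternions $\gamma_j$ orthogonal to the imaginary parts of
$s_j$, so that $\bar s_j\gamma_j=\gamma_js_j$. Put
\begin{equation}\label{sol}
\Lambda=\operatorname{diag}\lambda(s_j),\quad
\theta=\bigl(E(s_1),\dots,E(s_N)\bigr),\quad
\Omega_{jk}=\overline{E(s_j)}\,\Gamma_{jk}E(s_k)+\delta_{jk}\gamma_j\Xi(s_j).
\end{equation}
Both terms of $\Omega$ are skew-Hermitian. The first solves \eqref{Omega} by
\eqref{stein}, and the second solves the corresponding homogeneous equations. At
each site $\Det\Omega$ is a polynomial in the components of the $\gamma_j$, with
leading part $\prod|\gamma_j\Xi(s_j)|^2\not\equiv0$. As the lattice is countable,
we arrive at

\begin{prop}\label{prop-sol}
For almost all $\gamma_j$, formulae \eqref{Y}, \eqref{uphi} and \eqref{sol} give
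a solution of the 2DTHL that is regular at every site. These solutions depend on
$6N$ real parameters.
\end{prop}

\subsection{The Ablowitz--Ladik case and domain walls}

The $4N$-parameter solitons of~\cite{V13} correspond to
$s_j\in\mathbb C=\mathbb R+\mathbb R\qi$. In the notation of that paper,
$\mu^2=-b/a$ and $\epsilon=-\operatorname{sign}ab$. The solutions are built from
diagonal matrices $\ms R$ and $\ms c=\operatorname{diag}(c_j)$, the matrix
$\Pi_{jk}=(1-\epsilon\bar R_jR_k)^{-1}$ and $\ms C=\epsilon\bar{\ms R}\Pi\ms c$:
\[
\tau=\det(1+\epsilon\bar{\ms C}\ms C),\qquad
\sigma=\tau\langle1|\ms c\,(1+\epsilon\bar{\ms C}\ms C)^{-1}|1\rangle,\qquad
\tau^+=\det(1+\bar{\ms C}\bar{\ms R}\ms C\ms R),
\]
where $|1\rangle$ is the column of ones. Set $\mu R_j=-1/(as_j)$. Then $c_j$
depends on the site as $E(s_j)^2/\Xi(s_j)$, and $\Gamma=\qi\ms G$ with
$\ms G=|1\rangle\langle1|-\Pi=-\epsilon\bar{\ms R}\Pi\ms R$. Taking
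$\gamma_j=\qj/c_j|_{r=0}$ and $\ms N=1+\bar{\ms c}\ms G\ms c\bar{\ms G}$ we get
\[
Y=\qi+\langle1|(\qi\ms G+\qj\ms c^{-1})^{-1}|1\rangle
=\qi\left(1-\langle1|\ms c\bar{\ms G}\ms N^{-1}\bar{\ms c}|1\rangle\right)
-\qj\,\langle1|\ms N^{-1}\bar{\ms c}|1\rangle .
\]
Here $\det\ms N=\tau^+$ and
$\ms N-\bar{\ms c}|1\rangle\langle1|\ms c\bar{\ms G}
=(1+\epsilon\ms C\bar{\ms C})^T$. The formulae for rank-one perturbations now
give $Y=(\tau\qi-\sigma\qj)/\tau^+$. Up to a choice of axes this is the solution
of~\cite{V13}, continued to the sites where $\tau\le0$.

The additional parameters already matter for $N=1$, where
$Y=\qi+(\Gamma+\gamma\,\Xi E^{-2})^{-1}$. If $|abs^2|\ne1$, then $|\Xi E^{-2}|$
is a non-constant exponential, and the solution is a wall between the domains
$Y=\qi$ and $Y=\qi+\Gamma^{-1}$. For $s\in\mathbb C$ the second value is
$-ab|s|^2\qi$, so the domains are collinear. For $s\in\mathbb R+\mathbb R\qj$ it
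is $-ab\,s^2\qi$, so any angle between the domains can be obtained.

\section{Quantization of the energy}\label{sec-q}

Here we prove part (i) of Theorem~\ref{main}. We show that a localized solution
behaves at infinity as a dipole, that the energy is linear in the dipole moment,
and that the Lax pair allows only a discrete set of moments.

From now on $a,b>0$ and
\[
p=\sqrt a,\qquad q=\sqrt b,\qquad d_1=1/p,\qquad d_2=i/q,\qquad z=m_1d_1+m_2d_2 .
\]
In this section and in Appendix~\ref{app-decay}, quaternions are $2\times2$
complex matrices and $i$ is the ordinary imaginary unit. The scalar part of a
quaternion is then $\frac12\tr$.

\subsection{Asymptotics}

Write $A=1+\alpha$ and $B=1+\beta$. Since
$|\alpha|^2=(e^{u-u_1}-1)^2+e^{u-u_1}|\nabla_1\phi|^2$, and similarly for
$\beta$, a localized solution has $\alpha,\beta\in\ell^2$. By \eqref{chiral}
there is a quaternionic potential $\chi$ with
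\begin{equation}\label{chi}
\alpha=b\bn_2\chi,\qquad \beta=-a\bn_1\chi .
\end{equation}

\begin{prop}\label{prop-decay}
For every localized solution there are complex $2\times2$ matrices
$\ms C,\ms C'$ such that
\[
\nabla_j\chi=-d_j\ms Cz^{-2}-\bar d_j\ms C'\bar z^{-2}+O(|z|^{-5/2}),\qquad j=1,2 .
\]
\end{prop}

This is proved in Appendix~\ref{app-decay}. It follows that
\begin{equation}\label{ab}
\alpha=-iq\left(\frac{\ms C}{z^2}-\frac{\ms C'}{\bar z^2}\right)+O(|z|^{-5/2}),
\qquad
\beta=p\left(\frac{\ms C}{z^2}+\frac{\ms C'}{\bar z^2}\right)+O(|z|^{-5/2}).
\end{equation}
In particular $\phi$ has a limit at infinity. Put $c=-ipq\tr\ms C$. As $\tr\chi$
is real, $\tr\ms C'=\overline{\tr\ms C}$. Moreover
$\nabla_1u=-\frac12\tr\alpha+O(|z|^{-4})$ and
$\nabla_2u=-\frac12\tr\beta+O(|z|^{-4})$. Summation gives, up to additive
constants,
\begin{equation}\label{dipole}
u=\re\frac cz+O(|z|^{-3/2}),\qquad
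\tfrac12\tr\chi=\frac1{pq}\re\frac{ic}z+O(|z|^{-3/2}).
\end{equation}

\subsection{Energy and the dipole moment}

By \eqref{chi}, the contribution of a site to \eqref{energy} is
\[
\tfrac12ab\,(\bn_1-\bn_2)\tr\chi-a\nabla_1u-b\nabla_2u .
\]
Let $\eta$ be a smooth compactly supported function equal to $1$ near $0$, and
let $f=\re(\gamma/z)+o(1/|z|)$. A cell has area $1/(pq)$ in the $z$-plane. Summing
by parts and passing from Riemann sums to integrals, we find as $R\to\infty$
\[
\sum_r\eta(|z|/R)\nabla_1f\to\pi q\re\gamma,\qquad
\sum_r\eta(|z|/R)\nabla_2f\to\pi p\im\gamma ,
\]
and the same for $\bn_j$. Together with \eqref{dipole} this yields
\begin{equation}\label{virial}
\mathcal E=-2\pi pq\,(p\re c+q\im c).
\end{equation}

\subsection{Monodromy}

Introduce
\begin{equation}\label{s0}
\nu=p-iq,\qquad s_0=-\frac i{pq},\qquad
\xi_1=1+bs_0=\frac\nu p,\qquad \xi_2=1-as_0=\frac{i\nu}q .
\end{equation}
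We consider \eqref{lax} at $\lambda=-\nu^2=\xi_1\xi_2/s_0$, where the transition
matrices of the vacuum are Jordan blocks. For $h=\varpi-s_0\psi$, substitution
gives
\begin{align*}
\psi_1&=\xi_1\psi+bh+\cdots,&
h_1&=\xi_1h+s_0\left(\tfrac ba\xi_2\beta-\xi_1\alpha\right)\psi+\cdots,\\
\psi_2&=\xi_2\psi-ah+\cdots,&
h_2&=\xi_2h+s_0\left(\tfrac ab\xi_1\alpha-\xi_2\beta\right)\psi+\cdots .
\end{align*}
The dots stand for $O(|z|^{-2})\psi+O(|z|^{-2})h$ on the left and for
$O(|z|^{-5/2})\psi+O(|z|^{-2})h$ on the right. We have used the fact that, by
\eqref{ab}, a shift changes $\alpha$ and $\beta$ by $O(|z|^{-5/2})$.

The bracket in the equation for $h_j$ equals $-\xi_jd_j(p\alpha-iq\beta)$ for
both $j=1$ and $j=2$. The matrix $\ms C'$ drops out of this combination:
$p\alpha-iq\beta=-2ipq\,\ms Cz^{-2}+O(|z|^{-5/2})$.

Now take the boundary of the square $|m_1|,|m_2|\le R$. Put $z=R\zeta$ and
$\Psi=\xi_1^{-m_1}\xi_2^{-m_2}\,(\psi,\;Rab\,h/\nu)^T$. A step in the direction
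$\pm\delta_j$ multiplies $\Psi$ by
\[
1\pm\frac{d_j}R\begin{pmatrix}0&1\\ \ms M\zeta^{-2}&0\end{pmatrix}+O(R^{-3/2}),
\qquad \ms M=\frac{2ab}\nu\,\ms C .
\]
There are $8R$ steps, and each changes $\zeta$ by $\pm d_j/R$. By the convergence
of Euler's method, their product tends as $R\to\infty$ to the monodromy around
$\zeta=0$ of
\[
\frac{d^2f}{d\zeta^2}=\frac{\ms M}{\zeta^2}\,f .
\]
By Proposition~\ref{prop-lax} this product is the unit matrix for every $R$.
Hence all solutions $f$ are single-valued.

An eigenvector $v$ of $\ms M$ with eigenvalue $\kappa(\kappa-1)$ gives the
solution $f=\zeta^\kappa v$, so $\kappa$ is an integer. The two eigenvalues of
$\ms M$ are therefore $k_\pm(k_\pm+1)$ with integers $k_\pm\ge0$. Thus
$\tr\ms M=2n$ with $n$ as in \eqref{spectrum}, that is,
\begin{equation}\label{c}
c=-n(d_1+d_2).
\end{equation}
Inserting this into \eqref{virial} gives $\mathcal E=4\pi pq\,n$, which proves
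part (i).

\section{Skyrmions of the 2DTHL}

It remains to realize every pair $k_\pm$. We do this by placing all the spectral
data of Proposition~\ref{prop-gram} at the point $s_0$. We again identify $i$
with $\qi$, and assume $n\ge1$, since $n=0$ is realized by constants.

Fix a size $L>0$ and complex numbers $c^\epsilon_l$, where $\epsilon=\pm1$ and
$l$ is odd. With $\omega=\bar\nu/\nu$ and a real formal variable $x$, put
\[
H^\epsilon(x)=\exp\sum_{l\ \mathrm{odd}}t^\epsilon_lx^l,\qquad
t^\epsilon_l=\frac{m_1(1-\omega^l)+m_2(1+\omega^l)}l+L^lc^\epsilon_l .
\]
The part of $t_1^\epsilon$ that depends on the site is
\[
t=m_1(1-\omega)+m_2(1+\omega)=\frac{2z}{d_1+d_2}.
\]
Rows and columns are labelled by pairs $(\epsilon,j)$, where $j$ runs over the set
$I_\epsilon$ of non-negative numbers among $k_\epsilon-1,k_\epsilon-3,\dots$.
Note that $\sum_{\epsilon,j}(2j+1)=n$. Let $\mu=\sqrt{2L}$, let $[x^j]$ denote
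the coefficient of $x^j$, and define
\begin{equation}\label{sky}
\begin{aligned}
\theta_{\epsilon j}&=(\mu+\epsilon\mu^{-1}\qj)\,[x^j]\frac{H^\epsilon(x)}{1-x},\\
\Omega_{\epsilon j,\epsilon'j'}&=[x^jy^{j'}]\left\{
\frac{\mu^2-\epsilon\epsilon'\mu^{-2}}2\,\qi\,
\frac{\overline{H^\epsilon(x)}H^{\epsilon'}(y)}{1+xy}
-\epsilon\,\delta_{\epsilon\epsilon'}\,\qk\,
\frac{H^\epsilon(x)H^\epsilon(y)-1}{x+y}\right\}.
\end{aligned}
\end{equation}
These are polynomials in $m_1$ and $m_2$.

Let $S_k(t_1,t_3,\dots)$ be the Schur function of the partition
$(k,k-1,\dots,1)$, in the variables defined by
$\sum h_jx^j=\exp\sum t_lx^l$. The functions
\[
P_\epsilon(\zeta)=S_{k_\epsilon}(\zeta+c_1^\epsilon,c_3^\epsilon,c_5^\epsilon,\dots)
\]
are the Adler--Moser polynomials~\cite{AM78}. Their degrees are
$k_\epsilon(k_\epsilon+1)/2$.

\begin{prop}\label{prop-sky}
{\rm(a)} If the matrix $\Omega$ in \eqref{sky} is invertible at every site, then
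\eqref{Y} and \eqref{uphi} give a localized solution with
$\mathcal E=4\pi\sqrt{J_1J_2}\,n$.

{\rm(b)} Suppose that $P_+P_-$ has only simple zeros. Then for all sufficiently
large $L$ the matrix $\Omega$ is invertible at every site, and
\begin{equation}\label{BP}
\left|Y-\Phi(t/L)\right|\le\frac C{L+|t|},\qquad
\Phi=\frac{(1-|w|^2)\qi+2w\qk}{1+|w|^2},\qquad
w=\frac{P_+'}{P_+}-\frac{P_-'}{P_-},
\end{equation}
with $C$ independent of $L$ and of the site.
\end{prop}

The verification is carried out in Appendix~\ref{app-sky}.

The hypothesis of (b) can always be met. For $c_3^\pm=1/3$ and $c_l^\pm=0$
$(l\ge5)$, the $P_\pm$ are, up to normalization and an affine change of $\zeta$,
the Yablonskii--Vorob'ev polynomials~\cite{KO96}. All zeros of these are
simple~\cite{FOU00}, and a generic choice of $c_1^\pm$ separates the zeros of
$P_+$ from those of $P_-$.

The function $w$ then has $n$ simple poles and vanishes at infinity. So $\Phi$ is
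a Belavin--Polyakov map of degree $\pm n$, and it is globally Lipschitz. By
\eqref{BP}, the linear interpolant of $\phi$ tends to $\qi$ at infinity and stays
within $O(1/L)$ of $\Phi(t/L)$. For large $L$ it has no zeros and its
normalization is homotopic to $\Phi$, so $|Q|=n$. The symmetry $\phi\to-\phi$
reverses the sign of $Q$. Finally, $e^u\phi=Y/|Y|^2$ is rational in $m_1,m_2$.
This completes the proof of Theorem~\ref{main}.

The simplest example, $k_+=1$ and $k_-=0$, is
\[
Y=\qi+(\mu+\mu^{-1}\qj)
\left[\tfrac12(\mu^2-\mu^{-2})\qi-\qk\,(t-t_0)\right]^{-1}(\mu-\mu^{-1}\qj).
\]
It is regular for every centre $t_0\in\mathbb C$ and every $\mu\ne1$. Its energy
$4\pi\sqrt{J_1J_2}$ depends on neither, so this family feels no Peierls--Nabarro
potential.

\section{Conclusion}

We have embedded the solitons of the 2DTHL in a larger family, constructed its
skyrmions, and determined which energies its localized solutions can have. We end
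by relating these results to earlier work and by stating what has not been
proved.

Equation \eqref{chiral}, its Lax pair and a B\"acklund transformation are due to
Dimakis and M\"uller-Hoissen~\cite{DMH96}, so Proposition~\ref{prop-lax} only
identifies the 2DTHL as a reduction of their model. They found that the reduction
to unit vectors is overdetermined and suggested deforming the constraint. The
field $u$ does exactly this. Vector and Jordan versions of Toda-type equations go
back to \cite{ASY99,A00}, and Darboux formulae for non-Abelian lattices can be
found in \cite{N06,S03}. Proposition~\ref{prop-gram} is a version of such
formulae that preserves the imaginary quaternions.

Triangular numbers are familiar from rational solutions of the KdV
equation~\cite{AMM77,AM78} and of the discrete-time Toda lattice~\cite{CH08}. The
exponents $k(k+1)$ are those of scalar and matrix Schr\"odinger operators without
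monodromy~\cite{DG86,GV98}. What is new here is that such an operator appears at
infinity for \emph{every} localized lattice solution, with no assumption of
rationality, and that it fixes the energy. The estimates of
Appendix~\ref{app-decay} adapt to the lattice the removal of singularities for
harmonic maps and $H$-systems~\cite{SU81,BC85}, including Schoen's choice of a
weighted maximum~\cite{S84}.

Earlier lattice versions of the Belavin--Polyakov solitons either impose radial
symmetry~\cite{L89,I97} or modify the interaction to obtain topological stability
or a topological bound~\cite{W95,W97}. An approach through discrete complex
analysis is given in~\cite{KST16}. The solutions \eqref{sky} are exact solutions
of a nearest-neighbour model and in general have no symmetry.

Theorem~\ref{main} classifies energies rather than solutions. We have not shown
that every localized solution is rational, or that only constants have $n=0$. We
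also do not exclude solutions of charge $5,8,\dots$ with
$\mathcal E\ne4\pi\sqrt{J_1J_2}\,|Q|$. Finally, \eqref{energy} is not bounded
below as a function of $u$, and we make no claim about stability.

\appendix

\section{Proof of Proposition~\ref{prop-gram}}\label{app-gram}

The conjugate of the second equation \eqref{Omega} is
$b\Omega_2=(\Omega-\theta^*\qi\,\theta_{\bar1})\Lambda$. Insert it into the first
equation shifted by $\delta_2$, and use
$\theta_{\bar1}\Lambda+b\theta_2=\theta\Lambda$. The result is
\begin{equation}\label{Om12}
-ab\,\Omega_{12}=\Lambda^*(\Omega-\theta^*\qi\,\theta)\Lambda .
\end{equation}
Since $\Det(\Omega-\theta^*\qi\,\theta)
=|1-\theta\Omega^{-1}\theta^*\qi|^2\Det\Omega=|Y|^2\Det\Omega$, we obtain the
formula for $|Y|^2$, and hence $Y\ne0$. The equality $\bar Y=-Y$ follows from
$\Omega^*=-\Omega$.

Put $\vartheta=\theta\Omega^{-1}$ and
$\kappa=\vartheta\Lambda^*\theta^*_{\bar1\bar2}\,\qi$. Multiply the first equation
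\eqref{Omega} by $\vartheta_1$ on the left and by $\Omega^{-1}$ on the right.
Multiply \eqref{Om12} by $\vartheta_{12}$ on the left and by
$\Lambda^{-1}\Omega^{-1}$ on the right. With \eqref{theta} this gives
\[
\vartheta_1\Lambda^*-\kappa_1\vartheta=-a\theta_1\Omega^{-1},\qquad
\vartheta_{12}\Lambda^*-\kappa_{12}\vartheta=-a(\theta_1-\theta)\Omega^{-1},
\]
whence
\[
(\vartheta_{12}-\vartheta_1)\Lambda^*=(a+\kappa_{12}-\kappa_1)\vartheta .
\]
Multiply by $\theta^*$ on the right. We have
$\vartheta_{12}\Lambda^*\theta^*=-\kappa_{12}\qi$. Also
$\theta\Lambda=\theta_{\bar2}\Lambda-a\theta_1$, so that
$\vartheta_1\Lambda^*\theta^*=-\kappa_1\qi-a(Y_1-\qi)$. We arrive at the first of
the relations
\[
aY_1=(a+\kappa_{12}-\kappa_1)Y,\qquad bY_2=(b-\kappa_{12}+\kappa_2)Y .
\]
The second follows because \eqref{theta} and \eqref{Omega} are invariant under
$1\leftrightarrow2$, $a\leftrightarrow-b$. Consequently
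\[
(aY_1+bY_2)Y^{-1}=a+b+\kappa_2-\kappa_1=Y\left(aY_{\bar1}^{-1}+bY_{\bar2}^{-1}\right).
\]
For $X=-Y^{-1}=Y/|Y|^2$ this is \eqref{chiral} conjugated by $X$.\qed

\section{Proof of Proposition~\ref{prop-decay}}\label{app-decay}

Substituting \eqref{chi} into \eqref{flat} we get
\begin{equation}\label{H}
\Delta\chi=F,\qquad \Delta=a\nabla_1\bn_1+b\nabla_2\bn_2,\qquad
F=ab\,(\bn_1\chi\,\nabla_2\chi-\bn_2\chi\,\nabla_1\chi).
\end{equation}
For any constant $\chi_*$ the right-hand side is a divergence:
\begin{equation}\label{div}
F=ab\left\{\nabla_1[(\chi_{\bar1}-\chi_*)\nabla_2\chi]
-\nabla_2[(\chi_{\bar2}-\chi_*)\nabla_1\chi]\right\}.
\end{equation}
Write $|r|=|z(r)|$ and $\langle r\rangle=1+|r|$. Let $D(r)$ be the largest of
$|\nabla_j\chi|$ and $|\bn_j\chi|$ at $r$. Then $D\in\ell^2$ and $|F|\le CD^2$.
The letter $C$ denotes constants that may depend on the solution.

The operator $\Delta$ has a fundamental solution $G$, the potential kernel of a
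bounded symmetric random walk. By \cite{FU96} or \cite[Theorem~1]{KS04}, it
equals $g_0\ln|z|$ with a constant $g_0$, plus a constant, plus finitely many
smooth homogeneous functions of negative integer degree, plus $O(|z|^{-3})$. Hence
$K=\nabla_jG$ and $K=\bn_jG$ satisfy
\begin{equation}\label{K}
|K(r)|\le\frac C{\langle r\rangle},\qquad
K(r-s)-K(r)=g_0\re\frac{d_jz(s)}{z(r)^2}
+O\!\left(\frac{\langle s\rangle^2}{|r|^3}\right)\quad
\text{for }|s|\le\tfrac12|r| .
\end{equation}

\emph{Step 1: a representation.} Since $F\in\ell^1$, the function
$\nabla_j\chi-(\nabla_jG)*F$ is harmonic and tends to zero, so it vanishes. Thus
every first difference of $\chi$ has the form $K*F$. Next, the Fourier transform
$\hat F(\xi)$ is continuous, and $\hat F(\xi)/|\xi|$ is square integrable near
$0$ because $F=\Delta\chi$ and $D\in\ell^2$. Therefore $\sum F=\hat F(0)=0$.

\emph{Step 2: $|r|D(r)\to0$.} Let $\varepsilon^2=\sum_{|s|\ge R}D(s)^2$, which
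tends to $0$ as $R\to\infty$. For $|r|\ge2R$, \eqref{K} and Step~1 give
\[
\Bigl|\sum_{|s|<R}K(r-s)F(s)\Bigr|\le\frac CR\Bigl|\sum_{|s|<R}F(s)\Bigr|
+\frac C{R^2}\sum_{|s|<R}\langle s\rangle|F(s)|=o(1/R).
\]
Given $r_0$, take $R=|r_0|/4$. Let $M$ be the maximum of $(2R-|r-r_0|)D(r)$ over
$|r-r_0|\le2R$, and suppose that $M>0$ is attained at $r_*$. Write
$M=2\varrho m$ with $m=D(r_*)$. Then $m\le\varepsilon$, $\varrho\le R$, and
$D\le2m$ in the disc of radius $\varrho$ about $r_*$. Splitting $K*F$ at a
distance $\sigma\le\varrho$ from $r_*$, we obtain
\[
m\le C\left[m^2(1+\sigma)+\varepsilon^2/\sigma\right]+o(1/R).
\]
The choice $\sigma=\min(\varrho,\varepsilon/m)$ gives
$m\le C(3\varepsilon m+\varepsilon^2/\varrho)+o(1/R)$. For large $R$ the first
term is absorbed by the left-hand side. Hence
$2RD(r_0)\le M\le C\varepsilon^2+o(1)\to0$.

\emph{Step 3: a power rate.} For $k\ge0$ let $e_k$ be $2^k$ times the maximum of
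$D$ on the annulus $2^{k-1}\le\langle r\rangle\le2^{k+1}$. By Step~2, $e_k\to0$.
For large $k$ take a cut-off $\eta$ with $0\le\eta\le1$, equal to $1$ for
$|s|\le2^{k-4}$ and to $0$ for $|s|\ge2^{k-3}$, whose differences are
$O(2^{-k})$. For $r$ in the $k$-th annulus write
\[
(K*F)(r)=K(r)\sum_s\eta F+\sum_s\eta\,[K(r-s)-K(r)]F+\sum_s(1-\eta)K(r-s)F .
\]
By \eqref{K}, the second sum is at most $C4^{-k}\sum_{j\le k}2^je_j^2$ and the
third is at most $C\sum_{j\ge k-5}2^{-j}e_j^2$.

In the first sum use \eqref{div}, with $\chi_*$ a value of $\chi$ in the region
where $\eta$ varies, and sum by parts. Put $e=\max_{|j-k|\le6}e_j$. That region
contains $O(4^k)$ sites, and in it $|\chi-\chi_*|\le Ce$ and $D\le C2^{-k}e$. So
$|\sum\eta F|\le Ce^2$. Altogether, for large $k$,
\[
e_k\le C\sum_j2^{-|j-k|}e_j^2 .
\]
As $e_j\to0$, for each $\delta>0$ and all $k\ge0$ we get
$e_k\le C_\delta2^{-k}+\delta\sum_j2^{-|j-k|}e_j$. For small $\delta$ the positive
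operator on the right is a contraction both in $\ell^\infty$ and in the norm
$\sup_k2^{3k/4}|e_k|$. Iteration gives $e_k=O(2^{-3k/4})$, and hence
$F=O(|r|^{-7/2})$.

\emph{Step 4: the leading term.} By Step~1,
$\nabla_j\chi(r)=\sum_s[K(r-s)-K(r)]F(s)$. Replace the bracket by its leading term
in \eqref{K}. The sites $|s|\le|r|/2$ contribute an error
$C|r|^{-3}\sum_{|s|\le|r|/2}\langle s\rangle^{-3/2}=O(|r|^{-5/2})$. For
$|s|>|r|/2$, each of $K(r-s)$, $K(r)$ and the leading term contributes
$O(|r|^{-5/2})$ by Step~3. This proves the proposition, with
$\ms C=-\frac12g_0\sum z(s)F(s)$ and
$\ms C'=-\frac12g_0\sum\overline{z(s)}F(s)$.\qed

\section{Verification of the skyrmion ansatz}\label{app-sky}

\subsection*{The field equations}

Let $s(x)=s_0(1+x)/(1-x)$, with $s_0$ as in \eqref{s0}. Then
$s(x)s(-x)=-1/(ab)$, so $\lambda(s(x))$ is an even series with constant term
$-\nu^2\ne0$. Moreover,
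\[
1+bs(x)=\xi_1\frac{1-\omega x}{1-x},\qquad
1-as(x)=\xi_2\frac{1+\omega x}{1-x}.
\]
Separating the even and odd parts of the logarithm, we find
$E(s(x))=\varphi(x)H^\epsilon(x)/H^\epsilon(x)|_{r=0}$. Here $\varphi$ is even,
$\varphi(0)=\xi_1^{m_1}\xi_2^{m_2}$ and $\varphi(x)^2=\Xi(s(x))$. Therefore
\[
\hat\theta^\epsilon(x)=(\mu+\epsilon\mu^{-1}\qj)\,\frac{H^\epsilon(x)\varphi(x)}{1-x}
\]
solves \eqref{theta} with $\Lambda=\lambda(s(x))$. Consider the power series
\[
\hat\Omega^{\epsilon\epsilon'}(x,y)=\overline{\varphi(x)}\left\{
\frac{\mu^2-\epsilon\epsilon'\mu^{-2}}2\,\qi\,
\frac{\overline{H^\epsilon(x)}H^{\epsilon'}(y)}{1+xy}
-\epsilon\,\delta_{\epsilon\epsilon'}\,\qk\,
\frac{H^\epsilon(x)H^\epsilon(y)-\varphi(x)/\varphi(y)}{x+y}\right\}\varphi(y).
\]
The term containing $\varphi(x)/\varphi(y)$ equals
$\epsilon\,\delta_{\epsilon\epsilon'}\qk\,\Xi(s(x))/(x+y)$ and solves the
homogeneous version of \eqref{Omega}. The rest has the form
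$\overline{E(s(x))}\,\Gamma E(s(y))$ with $\Gamma$ independent of the site. We
have
\begin{gather*}
(\mu-\epsilon\mu^{-1}\qj)\,\qi\,(\mu+\epsilon'\mu^{-1}\qj)
=(\mu^2-\epsilon\epsilon'\mu^{-2})\qi+(\epsilon+\epsilon')\qk,\\
1+ab\,\overline{s(x)}s(y)=\frac{2(1+xy)}{(1-x)(1-y)},\qquad
1+ab\,s(x)s(y)=\frac{-2(x+y)}{(1-x)(1-y)} .
\end{gather*}
Since $\bar\zeta\qk=\qk\zeta$ for complex $\zeta$, these identities show that
\[
\Gamma+ab\,\overline{s(x)}\,\Gamma s(y)
=\overline{\hat\theta^\epsilon(x)}\,\qi\,\hat\theta^{\epsilon'}(y)\big|_{r=0}.
\]
By \eqref{stein}, $\hat\Omega$ solves \eqref{Omega} with
$\Lambda^*=\overline{\lambda(s(x))}$.

Now keep only the coefficients with indices in $I_\pm$. Multiplication by an even
series acts on them as a triangular complex matrix. Let $\Lambda$ and $\ms F$ be
the matrices of $\lambda(s(x))$ and $\varphi(x)$. The series
$(1-\varphi(x)/\varphi(y))/(x+y)$ is odd under $(x,y)\to(-x,-y)$, so it has no
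terms $x^jy^{j'}$ with $j,j'\in I_\epsilon$. Hence the retained coefficients form
$\theta\ms F$ and $\ms F^*\Omega\ms F$, with $\theta$ and $\Omega$ given by
\eqref{sky}.

The matrix $\Omega$ is $\qi$ times a Hermitian matrix plus $\qk$ times a complex
symmetric one, so $\Omega^*=-\Omega$. Thus Proposition~\ref{prop-gram} applies to
$\theta\ms F$ and $\ms F^*\Omega\ms F$, and $\ms F$ cancels in \eqref{Y}. As
$\det\ms F$ is an exponential in $m_1,m_2$, we also have
$|Y|^2=\mathrm{const}\cdot\tau_{12}/\tau$ with $\tau=\Det\Omega$.

\subsection*{Scaling}

Let $\ms S^\epsilon$ be the matrix of the coefficients of
$(H^\epsilon(x)H^\epsilon(y)-1)/(x+y)$ with indices in $I_\epsilon$. Let $v$ be
the row with entries $[x^j]H^\epsilon(x)$, and let $v^\epsilon$ be its two parts.
Because only odd times occur, the entries of $\ms S^\epsilon$ are the hook Schur
functions $s_{(j|j')}$. Also, $(I_\epsilon|I_\epsilon)$ is the Frobenius symbol of
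the staircase partition. Giambelli's formula \cite[Section~I.3]{M95} and
differentiation of the generating function give
\begin{equation}\label{giam}
\det\ms S^\epsilon=S_{k_\epsilon},\qquad
\partial\ms S^\epsilon/\partial t_1^\epsilon=(v^\epsilon)^Tv^\epsilon .
\end{equation}
If $t_l$ has weight $l$, the entries of $v$ and $\ms S^\epsilon$ are homogeneous
of weights $j$ and $j+j'+1$.

Put $\rho=L+|t|$, $\hat L=L/\rho$, $\hat t=t/\rho$ and
$\ms D=\operatorname{diag}(\rho^{j+1/2})$. From now on, evaluate $v$ and
$\ms S=\operatorname{diag}(\ms S^+,-\ms S^-)$ at the reduced times
$\hat t+\hat Lc_1^\epsilon,\ \hat L^3c_3^\epsilon,\ \hat L^5c_5^\epsilon,\dots$.
Since $m_1,m_2=O(\rho)$, these differ from $t^\epsilon_l/\rho^l$ by
$O(\rho^{-2})$. By homogeneity,
\begin{equation}\label{scale}
\theta\ms D^{-1}=\sqrt{2\hat L}\,v+O\bigl((L\rho)^{-1/2}\bigr),\qquad
\ms D^{-1}\Omega\ms D^{-1}=\ms W+O(\rho^{-1}),
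\end{equation}
where $\ms W=\hat L\,v^*\qi\,v-\qk\ms S$. The estimates are uniform in the site
and in $L\ge L_0$, for any $L_0>0$. The matrix $\ms W$ is a continuous function on
the compact set $\hat L+|\hat t|=1$, $\hat L\ge0$. At $\hat L=0$ it is invertible,
because $S_k(\hat t,0,\dots)$ is a non-zero multiple of $\hat t^{\,k(k+1)/2}$.

\subsection*{Proof of (a)}

Fix $L$ and let $|t|\to\infty$, so that $\hat L\to0$. By \eqref{scale},
$\ms D\Omega^{-1}\ms D=O(1)$ and $\theta\ms D^{-1}=O(\rho^{-1/2})$. The entries of
$\theta$ and $\Omega$ are polynomials in $m_1,m_2$ of degrees at most $j$ and
$j+j'+1$, so taking a difference gains a factor $\rho^{-1}$. Hence
$Y=\qi+O(\rho^{-1})$ and the first differences of $Y$ are $O(\rho^{-2})$. The
solution is therefore localized.

The polynomial $\tau$ has degree $2n$. By \eqref{giam} its leading part is a
positive multiple of $|t|^{2n}$. The shift by $\delta_1+\delta_2$ sends $t$ to
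$t+2$, and $|Y|\to1$. It follows that
\[
u=-\frac12\ln\frac{\tau_{12}}\tau=-2n\re\frac1t+O(\rho^{-2})
=-n\re\frac{d_1+d_2}z+O(\rho^{-2}).
\]
Thus \eqref{c} holds with this $n$, and \eqref{virial} gives
$\mathcal E=4\pi pq\,n$.

\subsection*{Proof of (b)}

Let $\hat L>0$ and $\zeta=\hat t/\hat L=t/L$. By homogeneity,
$\det\ms S^\epsilon=\hat L^{\deg P_\epsilon}P_\epsilon(\zeta)$. Away from the
zeros of $P_+P_-$, \eqref{giam} gives
\[
\hat L\,v(-\qk\ms S)^{-1}v^*=\hat L\,v\ms S^{-1}v^T\qk=w(\zeta)\qk .
\]
The formulae for rank-one perturbations then yield
\begin{gather*}
\Det\ms W=|\det\ms S|^2\,|1+w\qk\qi|^2
=\hat L^{2n}\left(|P_+P_-|^2+|P_+'P_--P_+P_-'|^2\right),\\
\qi+2\hat L\,v\ms W^{-1}v^*=\qi+2(1+w\qk\qi)^{-1}w\qk=\Phi(\zeta).
\end{gather*}
By continuity the expression for $\Det\ms W$ holds for all $\zeta$. It is positive
because the zeros of $P_+P_-$ are simple. The second identity therefore extends to
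all $\zeta$ as well.

So $\ms W$ is invertible on the whole compact set, and $\ms W^{-1}$ is bounded
there. Since $\rho\ge L$, \eqref{scale} shows that for large $L$ the matrix
$\Omega$ is invertible at every site and
\[
Y=\Phi(\zeta)+O\bigl(\rho^{-1}+\hat L^{1/2}(L\rho)^{-1/2}+(L\rho)^{-1}\bigr)
=\Phi(\zeta)+O(\rho^{-1}).
\]
This is \eqref{BP}.\qed

\end{document}
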